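\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Small pairs of sets without unique sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $|A|+|B|\geq(2-o(1))\log_2p$ whenever $A,B$ are non-empty sets of residues modulo a prime $p$
such that every element of $A+B$ has at least two representations. The constant~$2$ is best possible.
We also determine how small $B$ can be if $A$ may have $(\log_2p)^\kappa$ elements, for any fixed $\kappa>1$:
the answer is $(1/\lfloor\kappa\rfloor+o(1))\log_2p$.
The lower bounds extend to all abelian groups, and they bound the minimum distance of cyclic codes with a sparse parity check.
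\end{abstract}

\section{Introduction}

Let $A$ and $B$ be finite non-empty subsets of an abelian group. An element of $A+B$ is a \emph{unique sum} if it equals $a+b$
for exactly one pair $(a,b)\in A\times B$. Sets of integers always have one, namely $\max A+\max B$.
The group $\Z_p$ of residues modulo a prime $p$ has no order to supply such an element, and one is led to ask:

\begin{question}\label{mainq}
How small can two non-empty sets $A,B\subseteq\Z_p$ be if $A+B$ has no unique sum?
\end{question}

The problem dates from 1976. Straus~\cite{st} treated the case $B=-A$, and in the same year a bound for arbitrary pairs appeared.

\begin{theorem}[Browkin, Divi\v s and Schinzel~\cite{bds}]\label{bdsthm}
If $A,B\subseteq\Z_p$ are non-empty and $A+B$ has no unique sum, then
\[
p\leq\min\left\{2^{|A|+|B|-2},\ |A|^{|B|-1},\ |B|^{|A|-1}\right\}.
\]
\end{theorem}

Lev~\cite{lev} studied such questions in general abelian groups. With a finer determinant estimate, Leung and Schmidt~\cite{ls}
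replaced the first term by $12^{(|A|+|B|-2)/4}$, which to our knowledge is the best bound so far.
It gives $|A|+|B|\geq 1.115\log p$. (Throughout, $\log$ has base~$2$.)

Examples come from \emph{balanced} sets, in which every element is the average of two others.
If $B$ is balanced then $B+B$ has no unique sum, and Nedev~\cite{ne} found balanced sets with $(1+o(1))\log p$ elements.
The least value of $|A|+|B|$ was thus known to lie between $1.115\log p$ and $(2+o(1))\log p$.
Less was known for sets of different sizes. If, for instance, $A$ has $(\log p)^{3/2}$ elements, the bounds above
only force $B$ to have on the order of $\log p/\log\log p$ elements.

We answer Problem~\ref{mainq} asymptotically in both situations.

\begin{theorem}\label{stairthm}
Consider the pairs of non-empty sets $A,B\subseteq\Z_p$ for which $A+B$ has no unique sum, and let the prime $p$ tend to infinity.
\begin{enumerate}[\rm (i)]
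\item The least value of $|A|+|B|$ is $(2+o(1))\log p$.
\item For every fixed real $\kappa>1$, the least value of $|B|$ subject to $|A|\leq(\log p)^\kappa$ is
\[
\left(\frac1{\lfloor\kappa\rfloor}+o(1)\right)\log p.
\]
\end{enumerate}
\end{theorem}

By~(i), the correct base in the first term of Theorem~\ref{bdsthm} is $\sqrt2\approx1.414$, compared with $\sqrt[4]{12}\approx1.861$ in~\cite{ls}.
By~(ii), the trade-off between the two sizes is a staircase. Enlarging $A$ from $2\log p$ to $(\log p)^{1.99}$ elements gains
nothing asymptotically, while at $(\log p)^2$ elements the size of $B$ can be halved.

The lower bounds are consequences of the following statement about arbitrary abelian groups.

\begin{theorem}\label{mainthm}
For every positive integer $r$ there is a constant $c$ such that the following holds for all integers $n\geq c$.
Let $A,B$ be non-empty subsets of an abelian group with
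\[
|B|\leq n\quad\text{and}\quad |A|\leq\frac{n^{r+1}}{(\log n)^c}.
\]
If $A+B$ has no unique sum, then there are distinct $b,b'\in B$ such that $b-b'$ has order at most $2^{rn+cn/\log n}$.
\end{theorem}

After a discussion of the method in Section~\ref{discsec}, we estimate the necessary determinants in Section~\ref{detsec}
and prove Theorem~\ref{mainthm} in Section~\ref{proofsec}. Section~\ref{conssec} contains matching examples for all large primes
and completes the proof of Theorem~\ref{stairthm}. We close, in Section~\ref{codesec}, with a consequence for cyclic codes.

\section{Discussion}\label{discsec}

We count ordered pairs, so that $a+b$ and $b+a$ are different representations if $a,b\in A\cap B$ are distinct.
Counting unordered pairs in $A+A$ leads to a different problem, for which we refer to Bedert~\cite{be}.
We also point out that we do not improve the known bounds in the special cases $B=\pm A$, and that our error terms
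are only useful for very large~$p$.

Until the end of Section~\ref{proofsec}, let $A,B$ be finite non-empty subsets of an abelian group $G$ such that $A+B$ has no unique sum.
Write $e_b$ for the unit vectors of $\Z^B$, and let $\pi:\Z^B\to G$ be the homomorphism with $\pi(e_b)=b$.
We call the vectors in its kernel \emph{relations}.

For every $(a,b)\in A\times B$ fix a second representation $a+b=a'+b'$. Then $b'\neq b$.
We say that the \emph{$b$-step} from $a$ leads to $a'$ and \emph{removes} $b'$.
Repeating $b$-steps produces the infinite \emph{$b$-walk} $a=a_0,a_1,a_2,\ldots$ in $A$. If its steps remove $b_1,b_2,\ldots$, then
\begin{equation}\label{walk}
a=a_t+(b_1+\ldots+b_t)-tb\qquad\text{for all }t\geq0.
\end{equation}
The walks at once provide a supply of relations, albeit long ones.

\begin{proposition}\label{longprop}
There are relations $c_b$, $b\in B$, with $\|c_b\|_1\leq2|A|$ whose real span contains $e_b-e_{b'}$ for some distinct $b,b'\in B$.
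\end{proposition}
\begin{proof}
Every $b$-walk runs into a cycle. If the cycle has length $\ell\leq|A|$ and its steps remove $b_1,\ldots,b_\ell$, then
\begin{equation}\label{cycle}
c_b=\ell e_b-(e_{b_1}+\ldots+e_{b_\ell}),\qquad b_1,\ldots,b_\ell\neq b,
\end{equation}
is a relation. Suppose that no $e_b-e_{b'}$ with $b\neq b'$ lies in the span of these relations. Then some $y\in\R^B$ with pairwise distinct entries is orthogonal
to all of them. But $\langle c_b,y\rangle>0$ if $y_b$ is the largest entry of~$y$.
\end{proof}

Whenever independent relations span $e_b-e_{b'}$, Cramer's rule shows that the order of $b-b'$ divides their maximal minors.
Determinants of relations are also the basis of the bounds in~\cite{bds,ls}. Our task is to select the relations well.

Suppose that, apart from contributions of a few special elements, every $a\in A$ is a sum of at most $h$ elements of $B$.
Then each equation $a+b=a'+b'$ becomes a relation that contributes a factor of at most $h+1$ to the determinant.
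We approach this situation in stages. At each stage, every $a$ is a \emph{centre} plus at most $h$ elements of $B$, again up to special elements.
We show that either the short relations already have almost full rank, or the number of centres can be divided by
almost $n$ at the price of replacing $h$ by $2h+1$. If $A$ has somewhat fewer than $n^{r+1}$ elements, the latter can happen at most $r$ times,
and so we end with $h+1\leq2^r$.

\section{Determinants of short relations}\label{detsec}

In this section and the next, $r$ is fixed, $n$ is sufficiently large in terms of $r$, and $|B|\leq n$ and $|A|\leq n^{r+1}$.
Implied constants depend only on $r$.

An \emph{$h$-cover} consists of a set $C\subseteq A$ of \emph{centres}, a set $Z\subseteq B$ of \emph{special} elements and,
for every $a\in A$, an expression
\[
a=\gamma(a)+\pi(v_a)+\pi(w_a),
\]
where
\begin{itemize}
\item $\gamma(a)\in C$, which we call the centre of $a$;
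\item $v_a\in\Z^B$ is non-negative, and $\|v_a\|_1\leq h$; and
\item $w_a\in\Z^B$ is supported on $Z$, and $\|w_a\|_1\leq2h|A|$.
\end{itemize}
For example, $C=A$ and $Z=\emptyset$ yield a $0$-cover.

Given an $h$-cover and a set $\Gamma\subseteq C$, we add a new coordinate for each $g\in\Gamma$, with unit vector $f_g$.
We extend $\pi$, and with it the notion of a relation, to $\Z^{B\sqcup\Gamma}$ by $\pi(f_g)=g$.
If $\gamma(a)\in\Gamma$, put $\varphi(a)=f_{\gamma(a)}+v_a+w_a$, so that $\pi(\varphi(a))=a$.
Every equation $a+b=a'+b'$ with $\gamma(a),\gamma(a')\in\Gamma$ then gives a \emph{short relation}
\begin{equation}\label{short}
\varphi(a)+e_b-e_{b'}-\varphi(a').
\end{equation}
Let $U(\Gamma)\subseteq\R^{B\sqcup\Gamma}$ be the real span of the short relations.

We need the following inequality.
\begin{equation}\label{schinzel}
\parbox{0.85\textwidth}{\em If each row of $M\in\Z^{m\times m}$ is the difference of two non-negative integer vectors, each with sum at most $k$,
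then $|\det M|\leq k^m$.}
\end{equation}
This is a special case of a result of Schinzel~\cite{sch}. To see it directly, write each row as a sum of $k$ vectors that have
at most one entry $1$, at most one entry $-1$, and zeros elsewhere. By multilinearity, $\det M$ is then a sum of $k^m$ determinants of totally unimodular matrices.

\begin{lemma}\label{detlem}
Let an $h$-cover with $h<2^r$ and a set $\Gamma\subseteq C$ be given, and let $d\geq0$. Assume that $U(\Gamma)$ has codimension at most $d$,
or that it contains $e_b-e_{b'}$ for some distinct $b,b'\in B$. Then some non-zero element of $B-B$ has order at most
\[
(h+1)^n\,n^{O(d+|Z|+|\Gamma|)}.
\]
\end{lemma}
\begin{proof}
Take a basis of $U(\Gamma)$ consisting of short relations. By adding at most $d$ of the relations of Proposition~\ref{longprop},
we obtain independent relations $R_1,\ldots,R_m$ such that
\[
e_b-e_{b'}=\lambda_1R_1+\ldots+\lambda_mR_m
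\]
for some distinct $b,b'\in B$ and real $\lambda_i$. Let $M$ be a non-singular $m\times m$ submatrix of the matrix with rows $R_1,\ldots,R_m$.
By Cramer's rule, all $\lambda_i\det M$ are integers. Applying $\pi$, we get $(\det M)(b-b')=0$.

It remains to bound $|\det M|$. Both $m$ and the absolute values of the entries of $M$ are at most $n^{O(1)}$.
Expand the determinant along the at most $d$ added rows, and then along the remaining columns with index in $Z\sqcup\Gamma$.
Each expansion costs a factor of $n^{O(1)}$. The minors that are left have order at most $n$, and their rows are restrictions of vectors
$(v_a+e_b)-(v_{a'}+e_{b'})$. By~\eqref{schinzel}, these minors have absolute value at most $(h+1)^n$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{proofsec}

Set
\[
\sigma=\frac1{\lceil(\log n)^2\rceil},\qquad T=\sigma^{-(2^r+1)},\qquad s=\left\lfloor\frac{\sigma^2n}{T}\right\rfloor,
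\]
and observe that $s\geq n/(\log n)^{O(1)}$. The next lemma carries out one stage of the plan in Section~\ref{discsec}.
Its proof uses two standard sampling arguments: a random set meets all members of a small family of large sets (see~\cite{as}),
and a random set of coordinates determines those coordinates that have many disjoint recovery sets (compare Katz and Trevisan~\cite{kt}).

\begin{lemma}\label{stagelem}
Let an $h$-cover with $h<2^r$, centres $C$ and special elements $Z$ be given. Then
\begin{enumerate}[\rm (a)]
\item some non-zero element of $B-B$ has order at most $(h+1)^n\,n^{O(|Z|+\sigma n)}$; or
\item $|C|>s$, and there is a $(2h+1)$-cover with at most $|C|(\log n)^2/s$ centres and at most $|Z|+\sigma n$ special elements.
\end{enumerate}
\end{lemma}
\begin{proof}
We run a process that maintains a set $\Gamma\subseteq C$ and, for every $b\in B$, a set $F_b\subseteq B$ and a list of \emph{recorded} walks.
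Initially all of these are empty. In the course of the process some elements of $B$ are declared \emph{cyclic}.
An element is \emph{active} if it is not cyclic and has fewer than $T$ recorded walks. Let $I$ be the current set of active elements.

Call a $b$-step \emph{free} if it removes an element of the current set $F_b$, and \emph{paid} otherwise.
For $a\in A$ and $b\in I$, let $W(a,b)$ be the $b$-walk from $a$, stopped immediately after its $(h+1)$st paid step.
If there is no such step, then $W(a,b)$ is the whole infinite walk. Denote by $C(a,b)$ the set of centres of the elements on $W(a,b)$, ends included.

As long as $|I|>\sigma n$, we look for an element $a\in A$ and a set $\Gamma'\subseteq C$ such that
\begin{equation}\label{round}
|\Gamma'|\leq s,\quad\text{and}\quad C(a,b)\subseteq\Gamma'\text{ for at least half of all }b\in I.
\end{equation}
If they exist, we perform a \emph{round}. That is, we add $\Gamma'$ to $\Gamma$, and we treat every $b\in I$ with $C(a,b)\subseteq\Gamma'$ as follows:
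\begin{itemize}
\item if $W(a,b)$ is infinite, we declare $b$ cyclic;
\item if $W(a,b)$ is finite, we record it for $b$, with its $h+1$ paid steps marked. The elements removed in these steps form the
\emph{paid set} of the recorded walk, and we add them to $F_b$.
\end{itemize}
The paid sets of the walks recorded for the same $b$ are pairwise disjoint, and $|F_b|\leq(h+1)T$ at all times.
Each $b$ is treated at most $T$ times, while each round treats more than $\sigma n/2$ elements.
There are therefore at most $2T/\sigma$ rounds, and
\[
|\Gamma|\leq\frac{2sT}\sigma\leq2\sigma n.
\]
The process stops for one of two reasons.

\medskip
\noindent\emph{Case 1: $|I|>\sigma n$, but no $a$ and $\Gamma'$ satisfy~\eqref{round}.}

We prove~(b). As $\Gamma'=C$ does not satisfy~\eqref{round}, we have $|C|>s$.
Draw $4s$ elements of $I$ uniformly and independently, and let $J$ be the set of elements drawn. For $a\in A$ put
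\[
C(a)=\bigcup_{b\in J}C(a,b).
\]
Build this union one draw at a time. As long as it has at most $s$ elements, the failure of~\eqref{round} implies
that the next draw enlarges it with probability at least $\frac12$. Comparing with $4s$ tosses of a fair coin and using Hoeffding's inequality,
we see that $|C(a)|<s$ has probability at most $e^{-s/2}$. Since $|A|e^{-s/2}<1$, we may fix $J$ so that $|C(a)|\geq s$ for all $a\in A$.

Next draw $\lceil|C|\ln(2|A|)/s\rceil$ elements of $C$ uniformly and independently. They miss a given $C(a)$ with probability at most $1/(2|A|)$.
Hence some set $C'\subseteq C$ with $|C'|\leq|C|(\log n)^2/s$ meets every $C(a)$. Let
\[
Z'=Z\cup J\cup\bigcup_{b\in J}F_b.
\]
Then $|Z'|\leq|Z|+4s(1+2^rT)\leq|Z|+\sigma n$.

Consider any $a\in A$. There are $b\in J$ and an element $a_t$ on $W(a,b)$ with $\gamma(a_t)\in C'$. Taking the first occurrence of this element,
we may assume $t<|A|$. Let $u_{\rm paid}$ and $u_{\rm free}$ be the sums of the unit vectors of the elements removed in the paid and in the free
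steps among the first $t$. By~\eqref{walk},
\[
a=\gamma(a_t)+\pi(v_{a_t}+u_{\rm paid})+\pi(w_{a_t}+u_{\rm free}-te_b).
\]
The first vector is non-negative with sum at most $2h+1$. The second is supported on $Z'$, and its $\ell_1$-norm is at most
$2h|A|+2|A|\leq2(2h+1)|A|$. This is a $(2h+1)$-cover with centres $C'$ and special elements $Z'$.

\medskip
\noindent\emph{Case 2: $|I|\leq\sigma n$.}

We prove~(a). Put $U=U(\Gamma)$. By Lemma~\ref{detlem}, we may assume that $U$ contains no $e_b-e_{b'}$ with $b\neq b'$, and it suffices to show that
\begin{equation}\label{codim}
\dim U^\perp\leq|Z|+6\sigma n.
\end{equation}
Our assumption allows us to fix a vector $y\in U^\perp$ whose entries $y_b$, $b\in B$, are pairwise distinct.

Let $a_0,\ldots,a_t$ be a piece of a $b$-walk whose centres all lie in $\Gamma$ and whose steps remove $b_1,\ldots,b_t$.
Summing the short relations~\eqref{short} of its steps, we find
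\begin{equation}\label{telescope}
\varphi(a_0)+te_b-(e_{b_1}+\ldots+e_{b_t})-\varphi(a_t)\in U.
\end{equation}
This applies to every recorded walk. If $b$ is cyclic, it also applies to the cycle of the infinite walk for which $b$ was declared so.
In that case $U$ contains a vector $c_b$ of the form~\eqref{cycle}.

Let $Y\subseteq B$ be the union of the supports of the vectors $v_a$, where $a$ ranges over the first elements of all recorded walks.
The walks recorded in one round start at the same element, and so $|Y|\leq2hT/\sigma\leq\sigma n$.

Choose $S\subseteq B$ by including each element independently with probability $\sigma$. Let $S'$ consist of those $b$ that have $T$ recorded walks,
none of which has its paid set inside $S$. As these $T$ paid sets are disjoint and have at most $h+1\leq2^r$ elements each, a given $b$ lies in $S'$ with probability at most
\[
\left(1-\sigma^{2^r}\right)^T\leq e^{-1/\sigma}\leq\sigma.
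\]
We may thus fix $S$ so that $|S|+|S'|\leq2\sigma n$. The set of coordinates
\[
K=\Gamma\sqcup(Z\cup I\cup Y\cup S\cup S')
\]
then has size at most $|Z|+6\sigma n$. We obtain~\eqref{codim} by showing that every $x\in U^\perp$ that vanishes on $K$ is zero.

Suppose that $x\neq0$. After a change of sign if necessary, $\mu=\max_{b\in B}x_b$ is positive.
Among all $b$ with $x_b=\mu$, take the one for which $y_b$ is largest. Note that $b\notin K$.

If $b$ is cyclic, then $\langle c_b,x\rangle=0$ forces $x_{b_i}=\mu$ for all the elements $b_i$ in~\eqref{cycle}.
By the choice of $b$ it follows that $\langle c_b,y\rangle>0$, which contradicts $y\in U^\perp$.

So $b$ is not cyclic. Since $b\notin I$, it has $T$ recorded walks, and since $b\notin S'$, one of them, $a_0,\ldots,a_t$ say, has its paid set inside $S$.
As $x$ vanishes on $\Gamma$, $Z$ and $Y$, we have
\[
\langle\varphi(a_0),x\rangle=0\quad\text{and}\quad\langle\varphi(a_t),x\rangle=\langle v_{a_t},x\rangle\leq h\mu.
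\]
Moreover, $x$ vanishes at the elements removed in the $h+1$ paid steps. Now~\eqref{telescope} yields
\[
t\mu=x_{b_1}+\ldots+x_{b_t}+\langle\varphi(a_t),x\rangle\leq(t-h-1)\mu+h\mu=(t-1)\mu,
\]
which is impossible. This proves~\eqref{codim}, and with it the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
As $s\geq n/(\log n)^{O(1)}$, we may choose $c$ so large that the hypothesis on $A$ implies
\begin{equation}\label{few}
|A|\left(\frac{(\log n)^2}{s}\right)^r\leq s.
\end{equation}
Start with the $0$-cover in which $C=A$ and $Z=\emptyset$, and apply Lemma~\ref{stagelem} successively with $h=0,1,3,\ldots,2^r-1$ until outcome~(a) occurs.
If we reach $h=2^r-1$, then by~\eqref{few} at most $s$ centres are left, which excludes~(b).
Hence (a) does occur, with $h+1\leq2^r$ and $|Z|\leq r\sigma n$. Some non-zero element of $B-B$ therefore has order at most
\[
2^{rn}\,n^{O(\sigma n)}=2^{rn+O(n/\log n)}.
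\]
Increasing $c$ if necessary finishes the proof.
\end{proof}

\section{A construction for every prime}\label{conssec}

We now show that the lower bounds are attained. For $r=1$, the next theorem essentially amounts to Nedev's result~\cite{ne} on balanced sets.

\begin{theorem}\label{consthm}
Let $r$ be a fixed positive integer. For every sufficiently large prime $p$ there are non-empty sets $A,B\subseteq\Z_p$ such that $A+B$ has no unique sum,
\[
|B|\leq\left(\frac1r+o(1)\right)\log p\quad\text{and}\quad|A|\leq|B|^r.
\]
\end{theorem}
\begin{proof}
Put $q=2^r$. We will find a set $B$ in which every $b\in B$ satisfies an equation
\begin{equation}\label{support}
qb=u+u_0+2u_1+\ldots+2^{r-1}u_{r-1}\quad\text{with }u,u_0,\ldots,u_{r-1}\in B\text{ and }u\neq b.
\end{equation}
Given such a set, let
\[
A=\{b_0+2b_1+\ldots+2^{r-1}b_{r-1}:b_0,\ldots,b_{r-1}\in B\}.
\]
Consider a sum $(b_0+2b_1+\ldots+2^{r-1}b_{r-1})+b$ in $A+B$. If all $b_i$ are equal to $b$, then~\eqref{support} is a second representation.
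Otherwise let $j$ be least with $b_j\neq b$. The sum equals $2^jb+2^jb_j+\sum_{i>j}2^ib_i$, which is symmetric in $b$ and $b_j$.
It therefore also has a representation in which the summand from $B$ is $b_j$. Thus $A+B$ has no unique sum.

To construct $B$, we process digits in blocks, as in Brauer's addition chains~\cite{br}. Let $\ell=\lfloor(\log\log p)/(2r)\rfloor$ and $M=q^\ell\leq\sqrt{\log p}$.
We assume $p$ to be so large that $\ell\geq2$ and $p>q^2$. Let $N$ be the least multiple of $\ell$ with $q^N\geq p$.
Expanding the least non-negative residue of $q^NM$ in base $M$, we obtain
\[
q^NM\equiv\sum_{i=0}^{N-1}d_iq^{N-1-i}\pmod p,
\]
where $0\leq d_i<M$, and $d_i=0$ unless $i\equiv-1\pmod\ell$. Define $z_0,\ldots,z_N\in\Z_p$ by
\[
z_0=M\quad\text{and}\quad z_{i+1}=qz_i-d_i,
\]
and note that $z_N=0$. With $E$ denoting the set of all $i\in\{0,\ldots,N\}$ that are congruent to $0$ or $-1$ modulo $\ell$, set
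\[
B=\{-M,\ldots,M\}\cup\{(-1)^iz_i:0\leq i\leq N\}\cup\{\pm z_i:i\in E\}.
\]
Then $|B|\leq2M+N+2N/\ell+3=(1/r+o(1))\log p$.

Let us verify~\eqref{support}. If $b\in\{-M+1,\ldots,M-1\}$, take $u=b+1$, $u_0=b-1$ and all other $u_j$ equal to $b$.
Every other $b\in B$ has the form $\delta z_i$ with $\delta\in\{-1,1\}$ and $i<N$.
If $\delta z_{i+1}\in B$, take $u=\delta d_i$, $u_0=\delta z_{i+1}$ and all other $u_j$ equal to $0$. Here $u\neq b$ because $|d_i|<M$.

Finally, assume that $\delta z_{i+1}\notin B$. Then $\delta=(-1)^i$ and $i+1\notin E$. The latter implies $i+2\leq N$ and $d_i=d_{i+1}=0$.
Consequently, $-qb=(-1)^{i+1}z_{i+1}$ and $q^2b=(-1)^{i+2}z_{i+2}$ both lie in $B$. Since
\[
qb=q^2b+(q-1)(-qb),
\]
we may take $u=q^2b$ and all $u_j$ equal to $-qb$. As $b\neq0$ and $p>q^2$, we have $u\neq b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stairthm}]
We begin with~(ii). Let $r=\lfloor\kappa\rfloor$. For large $p$, the sets of Theorem~\ref{consthm} satisfy $|A|\leq(\log p)^\kappa$:
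if $r=1$ because $\kappa>1$, and if $r\geq2$ because $|B|\leq\log p$. This gives the upper bound.

For the lower bound, fix $\varepsilon\in(0,1)$ and put $n=\lfloor(1-\varepsilon)(\log p)/r\rfloor$.
Suppose that $A+B$ has no unique sum, where $|A|\leq(\log p)^\kappa$ and $|B|\leq n$. As $\kappa<r+1$, Theorem~\ref{mainthm} applies once $p$ is large.
All non-zero elements of $\Z_p$ have order $p$, and so $p\leq2^{rn+o(n)}=p^{1-\varepsilon+o(1)}$, a contradiction.

The upper bound in~(i) is the case $r=1$ of Theorem~\ref{consthm}. For the lower bound we may assume that $|A|+|B|\leq2\log p$.
Then~(ii) with $\kappa=\frac32$, applied to $(A,B)$ and to $(B,A)$, shows that both sets have at least $(1-o(1))\log p$ elements.
\end{proof}

Our proof keeps $r$ fixed, and so it does not cover sets $A$ that are superpolynomially larger than $B$.
We expect that the bound $p\leq|A|^{|B|-1}$ loses a logarithmic factor in the exponent in that range as well.

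\begin{conjecture}
There is a constant $c$ such that $\log p\leq c\,|B|\log|A|/\log|B|$ whenever $A,B\subseteq\Z_p$ satisfy $2\leq|B|\leq|A|$
and $A+B$ has no unique sum.
\end{conjecture}

\section{A lower bound on the distance of cyclic codes}\label{codesec}

A \emph{cyclic code} of length $p$ over a field $\mathbb F$ is a subspace of $\mathbb F^{\Z_p}$ that is invariant under cyclic shifts.
Its \emph{minimum distance} is the least number of non-zero entries in a non-zero codeword, and a \emph{parity check}
is a non-zero vector orthogonal to all codewords. If the length is prime, then a single sparse parity check rules out codewords of small weight, whatever the field.

\begin{theorem}
Let $r$ be a positive integer, let $\varepsilon\in(0,1)$, and let the prime $p$ be sufficiently large in terms of $r$ and $\varepsilon$.
If a non-zero cyclic code of length $p$ over any field has a parity check with at most $(1-\varepsilon)(\log p)/r$ non-zero entries,
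then its minimum distance exceeds $(\log p)^{r+1-\varepsilon}$.
\end{theorem}

For parity checks with that many non-zero entries, the same argument with Theorem~\ref{bdsthm} only gives a distance of order $\log p$.

\begin{proof}
Let $g$ be the parity check and let $f$ be a non-zero codeword. Put
\[
A=\{a\in\Z_p:f(a)\neq0\}\quad\text{and}\quad B=\{b\in\Z_p:g(-b)\neq0\}.
\]
All shifts of $f$ are orthogonal to $g$, which means that
\[
\sum_{a+b=z}f(a)g(-b)=0\quad\text{for every }z\in\Z_p.
\]
None of these sums can have exactly one non-zero term, and so $A+B$ has no unique sum.
By Theorem~\ref{stairthm}\,(ii) with $\kappa=r+1-\varepsilon$, it follows that $|A|>(\log p)^{r+1-\varepsilon}$.
\end{proof}

\end{document}
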